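\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mc}{\mathcal}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Critical points and Cramer's rule]
{Critical points of master functions and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin and Varchenko proved that the connected components of the critical set
of an $sl_{r+1}$ master function are dense subsets of Bruhat cells, and that
their number is at most a tensor product multiplicity. We give a short
elementary proof. The cells come from repeated integration of rational
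functions. The bound comes from Cramer's rule, without intersection theory or
the Littlewood-Richardson rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $\al_1,\dots,\al_r\in\h^*$ be the simple roots of $sl_N$, $N=r+1$, with the
scalar product normalized by $(\al_i,\al_i)=2$. Fix dominant integral weights
$\La_1,\dots,\La_n$, distinct points $z_1,\dots,z_n\in\C$, and integers
$l_1,\dots,l_r\geq0$. These data define the {\it master function}
\[
\Phi=\prod_{i,j,s}(t^{(i)}_j-z_s)^{-(\La_s,\al_i)}\
\prod_{i}\prod_{j<k}(t^{(i)}_j-t^{(i)}_k)^2\
\prod_{i<r}\prod_{j,k}(t^{(i)}_j-t^{(i+1)}_k)^{-1}
\]
of variables $t^{(i)}_j$, $1\leq i\leq r$, $1\leq j\leq l_i$. Its critical point
equations are the Bethe ansatz equations of the Gaudin model.

We record the variables by the polynomials $y_i=\prod_j(x-t^{(i)}_j)$. Thus
$\bs y=(y_1,\dots,y_r)$ runs over the affine space $Y$ of tuples of monic
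polynomials of degrees $l_1,\dots,l_r$. Let $Y^\circ\subset Y$ be the Zariski
open set on which all $t^{(i)}_j$ and $z_s$ are distinct, and let
$\mc C\subset Y^\circ$ be the critical set of $\Phi$. One may also take for
$Y^\circ$ the larger open set on which only the differences entering $\Phi$
with non-zero exponents are required to be non-zero. Everything below holds for
both choices.

Put $\La_\infty=\sum_s\La_s-\sum_il_i\al_i$. Write
$w\cdot\La=w(\La+\rho)-\rho$ for the shifted action of the Weyl group,
$G_w=BwB/B\subset SL(N,\C)/B$ for a Bruhat cell, and $L_\La$ for the irreducible
module of highest weight $\La$. Our subject is the main theorem of Mukhin and
Varchenko \cite[Theorem 1.1]{MV1}.

\begin{theorem}\label{main}
${}$
\begin{enumerate}
\item[1.] If $\La_\infty+\rho$ is orthogonal to a root, then $\mc C$ is empty.
\end{enumerate}
Otherwise let $w_0$ be the element of the Weyl group for which
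$\tilde\La_\infty=w_0\cdot\La_\infty$ is dominant.
\begin{enumerate}
\item[2.] The set $\mc C$ is empty unless $\sum_s\La_s-\tilde\La_\infty$ is a
non-negative integer combination of simple roots.
\item[3.] The closure in $Y$ of each connected component of $\mc C$ is an
algebraic variety isomorphic to $G_{w_0}$.
\item[4.] The set $\mc C$ has at most as many connected components as there are
copies of $L_{\tilde\La_\infty}$ in $L_{\La_1}\otimes\dots\otimes L_{\La_n}$.
\end{enumerate}
\end{theorem}

The points $z_s$ are arbitrary. In the introduction of the preprint \cite{MV1}
the difference in part 2 is printed with the opposite sign. This is a misprint,
as $\Phi=(t-z_1)^{-1}(t-z_2)^{-1}$ shows, and our sign is the one in Section 3.6
of that paper.

The proof in \cite{MV1} generates a population of critical points from a given
one, shows that a Fuchsian operator is constant on the population, and shows
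that its kernel is a space of polynomials. Frenkel \cite{Fr} and Mukhin and
Varchenko \cite{MV2} later described the components for all simple Lie algebras
by means of Miura opers. Scherbak \cite{S} independently related critical
points to spaces of polynomials for dominant $\La_\infty$. She wrote a basis of
the space as iterated integrals and read the critical point equations as the
vanishing of residues. For parts 1--3 we follow her route, which needs neither
populations nor opers, and we claim no novelty for that idea.

In \cite{MV1} and \cite{S}, the bound rests on two further theorems: the number
of points in a finite intersection of Schubert varieties is at most the
intersection number, and the intersection number is a tensor product
multiplicity. A finer statement is derived in \cite{MTV} from a study of the
Bethe algebra. Our main simplification is to replace this machinery by one
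linear identity, formula \eqref{key}.

To each space of polynomials we attach a determinant, which is a lowest weight
vector in the dual of the tensor product. These determinants are a form of
Belkale's invariants \cite{B}, see also \cite{BVW}. Belkale proves their
independence for general flags, where the Schubert varieties meet
transversally, by evaluating them at the intersection points. In our problem
transversality can fail, and then a determinant vanishes at its own point. We
evaluate modulo the equations of the intersection instead. Independence then
follows from Cramer's rule, and no flag has to be moved.

The only general results we use are the Nullstellensatz, the finiteness of a
projective variety contained in an affine space, the echelon coordinates on a
Bruhat cell, and the Borel-Weil description of $L_\La^*$. The results of
\cite{MV1} on other Lie algebras are not considered here.

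In Section 2 we integrate the critical point equations. Parts 1--3 are proved in
Section 3 and part 4 in Section 4. The Appendix contains the proof of a
classical lemma on determinants.

\section{Critical points and Wronskians}

\subsection{The critical point equations}
Set $y_0=y_N=1$, $l_0=l_N=0$, and
\[
T_i=\prod_s(x-z_s)^{(\La_s,\al_i)},\qquad
h_i=\frac{T_i\,y_{i-1}\,y_{i+1}}{y_i^2},\qquad i=1,\dots,r.
\]
For $k=1,\dots,N$, define $P_k$ and $\mu_{s,k}$ by
\[
P_k=T_1\cdots T_{k-1}=\prod_s(x-z_s)^{\mu_{s,k}}.
\]
Let $\bs y\in Y^\circ$. Then $y_i$ has simple roots and is coprime to
$T_iy_{i-1}y_{i+1}$. Near a root $t=t^{(i)}_j$ write $h_i=\varphi(x)/(x-t)^2$.
Then $\varphi(t)\neq0$ and
$\varphi'(t)/\varphi(t)=-\partial\ln\Phi/\partial t^{(i)}_j$. Hence
{\it $\bs y$ is critical if and only if all residues of $h_1,\dots,h_r$ vanish.}

\subsection{Integration}
Let $W(u_1,\dots,u_k)=\det(u_i^{(j-1)})$ be the Wronskian. Suppose that rational
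functions $f_{i,k}$, $1\leq i\leq k\leq N$, satisfy
\begin{equation}\label{rec}
f_{k,k}=1,\qquad f_{i,k}'=\eta_i\,f_{i+1,k}\quad(i<k)
\end{equation}
for some rational functions $\eta_1,\dots,\eta_r$. By the Leibniz rule, a common
factor of $k$ functions leaves their Wronskian as a $k$-th power. Also
$W(1,f_2,\dots,f_k)=W(f_2',\dots,f_k')$. Using these two rules alternately, we
get for any rational function $u$
\begin{equation}\label{prod}
W(uf_{1,1},\dots,uf_{1,k})=\prod_{j=1}^k\,(u\,\eta_1\cdots\eta_{j-1}).
\end{equation}

\begin{theorem}\label{int}
A tuple $\bs y\in Y^\circ$ is critical if and only if there are polynomials
$u_1,\dots,u_N$ such that
\begin{equation}\label{wr}
W(u_1,\dots,u_k)=P_1\cdots P_k\,y_k,\qquad k=1,\dots,N.
\end{equation}
\end{theorem}

\begin{proof}
Let $\bs y$ be critical. Fix $k$. We solve \eqref{rec} with $\eta_i=h_i$ by
descending induction on $i$, so that
\begin{center}
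$y_if_{i,k}$ is a polynomial, and $f_{i,k}'$ vanishes at the roots of $y_{i-1}$.
\end{center}
This holds for $f_{k,k}=1$. Given $f_{i+1,k}$, consider
\begin{equation}\label{step}
h_if_{i+1,k}=\frac{T_i\,y_{i-1}\cdot(y_{i+1}f_{i+1,k})}{y_i^2}.
\end{equation}
Its finite poles lie among the roots of $y_i$. At such a root $t$ we have
\[
h_i=a\,(x-t)^{-2}+O(1),\qquad f_{i+1,k}=b+O((x-t)^2),
\]
by criticality and by the induction hypothesis, respectively. So the product has
no residue. Any primitive $f_{i,k}$ of \eqref{step} is therefore rational, with
at most simple poles at the roots of $y_i$ and no other finite poles. Its
derivative \eqref{step} vanishes at the roots of $y_{i-1}$. This completes the
induction. The polynomials $u_k=y_1f_{1,k}$ satisfy \eqref{wr}, by \eqref{prod}
and the identity $y_1h_1\cdots h_{j-1}=P_jy_j/y_{j-1}$.

Conversely, assume \eqref{wr}. Put $f_{1,k}=u_k/u_1$ and, recursively,
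$\eta_i=f_{i,i+1}'$ and $f_{i+1,k}=f_{i,k}'/\eta_i$. At each step the functions
$f_{i,i}=1,f_{i,i+1},\dots,f_{i,N}$ are linearly independent, so $\eta_i\neq0$.
Comparing \eqref{prod} with \eqref{wr} gives $\eta_i=h_i$. Thus $h_i$ is the
derivative of a rational function and has no residues.
\end{proof}

\section{Spaces of polynomials and Bruhat cells}

\subsection{Degrees and exponents}
The non-zero elements of a $k$-dimensional space of polynomials have exactly $k$
different degrees. They also have exactly $k$ different orders of vanishing at a
point $z$, called the {\it exponents} of the space at $z$. The Vandermonde
determinant gives
\begin{equation}\label{vdm}
W(x^{a_1},\dots,x^{a_k})=\prod_{i<j}(a_j-a_i)\cdot x^{\sum_i(a_i-i+1)}.
\end{equation}
This is therefore the leading term of the Wronskian of any monic polynomials of
distinct degrees $a_1,\dots,a_k$. In the same way, if polynomials have distinct
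orders $a_1,\dots,a_k$ at $z$, their Wronskian has order $\sum_i(a_i-i+1)$ at
$z$.

For $k=1,\dots,N$, put
\[
d_k=\deg P_k+l_k-l_{k-1}+k-1,\qquad e_{s,k}=\mu_{s,k}+k-1.
\]
Then $d_{k+1}-d_k=(\La_\infty+\rho,\al_k)$. Writing $\al_k=\ep_k-\ep_{k+1}$, with
$\sum_k\ep_k=0$, we get
\begin{equation}\label{wt}
\La_\infty+\rho=-\sum_kd_k\ep_k,\qquad \La_s=-\sum_k\mu_{s,k}\ep_k.
\end{equation}
Let $X$ be the set of $N$-dimensional spaces $V\subset\C[x]$ whose set of degrees
is $D=\{d_1,\dots,d_N\}$ and whose set of exponents at $z_s$ is
$E_s=\{e_{s,1}<\dots<e_{s,N}\}$ for every $s$.

\begin{lem}\label{span}
For $\bs y\in\mc C$, the polynomials in \eqref{wr} can be chosen with
$\deg u_k=d_k$, and they span a space $V\in X$.
\end{lem}

\begin{proof}
Adding to $u_k$ a combination of $u_1,\dots,u_{k-1}$ preserves \eqref{wr}. In
this way we can make the degrees distinct. The ratio of consecutive Wronskians
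in \eqref{wr} is $P_ky_k/y_{k-1}$, so \eqref{vdm} gives $\deg u_k=d_k$. If we make
the orders at $z_s$ distinct instead, we get
\[
\ord_{z_s}u_k=e_{s,k}+\ord_{z_s}y_k-\ord_{z_s}y_{k-1}.
\]
For the smaller set $Y^\circ$ this is $e_{s,k}$. For the larger one, $z_s$ may be
a simple root of some $y_k$. Then $T_ky_{k-1}y_{k+1}$ does not vanish at $z_s$.
Hence $e_{s,k+1}=e_{s,k}+1$, and such a root only interchanges the two orders
$e_{s,k}$ and $e_{s,k+1}$.
\end{proof}

\subsection{Proof of parts 1 and 2}
If $\mc C$ is not empty, then $d_1,\dots,d_N$ are distinct and non-negative by
Lemma \ref{span}. By \eqref{wt}, this proves part 1.

From now on we assume that the $d_k$ are distinct and non-negative, since
otherwise there is nothing to prove. Arrange them as
$\tilde d_1<\dots<\tilde d_N$ and put $\la_j=\tilde d_j-j+1$. By \eqref{wt} and the
definition of $d_k$,
\begin{equation}\label{tilde}
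d_k=\tilde d_{w_0(k)},\qquad
\tilde\La_\infty=-\sum_j\la_j\ep_j,\qquad
m:=\sum_j\la_j=\sum_{s,k}\mu_{s,k}.
\end{equation}
Let $V\in X$. The exponents at $z_s$ of a subspace of $V$ lie in $E_s$. Hence
\begin{equation}\label{div}
P_1\cdots P_k\ \text{ divides }\ W(v_1,\dots,v_k)\quad
\text{for all }v_1,\dots,v_k\in V.
\end{equation}
Taking $v_j$ of degree $\tilde d_j$, we see that the integers
$\tilde l_k=\sum_{j\leq k}(\la_j-\deg P_j)$ are non-negative. By \eqref{wt} and
\eqref{tilde}, $\sum_s\La_s-\tilde\La_\infty=\sum_{k=1}^r\tilde l_k\al_k$. This
proves part 2.

\subsection{Proof of part 3}
The next lemma and its proof are due to Eisenbud and Harris \cite{EH}.

\begin{lem}\label{finite}
The set $X$ is finite.
\end{lem}

\begin{proof}
In the Grassmannian of $N$-dimensional spaces of polynomials of degree at most
$\tilde d_N$, require that the $j$-th smallest degree be at most $\tilde d_j$ and
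the $j$-th smallest exponent at $z_s$ be at least $e_{s,j}$, for all $j$ and $s$.
These conditions are closed. The Wronskian of such a space is non-zero, has
degree at most $m$, and has at least $m$ zeros counted with multiplicity. So all
the inequalities are equalities, and the closed set is $X$. Thus $X$ is
projective. It lies in the affine chart where the Pl\"ucker coordinate indexed
by $D$ is non-zero, so it is finite.
\end{proof}

Let $U$ be the affine space of tuples $(u_1,\dots,u_N)$ in which $u_k$ is monic of
degree $d_k$ and contains none of the monomials $x^{d_1},\dots,x^{d_{k-1}}$. For
$V\in X$, let $U_V$ consist of the tuples with all entries in $V$. Such a tuple
is a basis of $V$, so the $U_V$ are disjoint affine subspaces of $U$.

Let $B\subset SL(V)$ be the stabilizer of the filtration by degree. By
\eqref{tilde}, the cell $G_{w_0}$ consists of the flags generated by bases of
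degrees $d_1,\dots,d_N$, in this order. Each such flag has exactly one basis in
$U_V$, its echelon basis. This is the usual isomorphism $U_V\cong G_{w_0}$.

By \eqref{vdm} and \eqref{div}, the equations
\begin{equation}\label{beta}
W(u_1,\dots,u_k)=\prod_{i<j\leq k}(d_j-d_i)\cdot P_1\cdots P_k\,y_k,
\qquad k=1,\dots,N,
\end{equation}
define monic polynomials $y_k$ of degrees $l_k$, and hence a morphism
$\beta_V:U_V\to Y$. Let $Z_V$ be its image. The constants in \eqref{beta} can be
removed by rescaling the $u_k$. So Theorem \ref{int} and Lemma \ref{span} give
\begin{equation}\label{union}
\mc C=\bigcup_{V\in X}\,(Z_V\cap Y^\circ).
\end{equation}

\begin{lem}\label{emb}
The maps $\beta_V$ are closed embeddings with disjoint images.
\end{lem}

\begin{proof}
We solve \eqref{beta} for $u_1,u_2,\dots$ in turn. Write
$u_k=x^{d_k}+\sum_pa_px^p$, where $0\leq p<d_k$ and
$p\notin\{d_1,\dots,d_{k-1}\}$. By \eqref{vdm}, the polynomial
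$W(u_1,\dots,u_{k-1},x^p)$ has degree $p+\delta$, with $\delta$ independent of
$p$, and its leading coefficient is a fixed non-zero number. So the coefficients
of the monomials $x^{p+\delta}$ in \eqref{beta} form a triangular linear system
for the $a_p$ with constant non-zero diagonal. Its solution is polynomial in
the coefficients of $y_k,u_1,\dots,u_{k-1}$.

We obtain one morphism $\sigma:Y\to U$ with $\sigma\beta_V=\mathrm{id}$ for all
$V$. Hence $\beta_V$ is an isomorphism onto the closed set
$\{\bs y\in\sigma^{-1}(U_V):\beta_V\sigma(\bs y)=\bs y\}$. These sets are disjoint
because the $U_V$ are.
\end{proof}

A non-empty Zariski open subset of a complex affine space is connected and
dense. By Lemmas \ref{finite} and \ref{emb}, the non-empty terms of
\eqref{union} are therefore the connected components of $\mc C$, and their
closures are the corresponding $Z_V\cong G_{w_0}$. This proves part 3. It also
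shows that $\mc C$ has at most $|X|$ components.

\section{The number of components}

\subsection{The multiplicity space}
Let $H$ be the space of polynomial functions $\theta$ of $n$ matrices
$\bs g=(g_1,\dots,g_n)$ of size $N\times N$ such that
\begin{equation}\label{H}
\theta(b_1g_1c,\dots,b_ng_nc)=
\prod_{s,i}(b_s)_{ii}^{\mu_{s,i}}\ \prod_jc_{jj}^{\la_j}\cdot\theta(\bs g)
\end{equation}
for all invertible upper triangular $b_1,\dots,b_n$ and lower triangular $c$.

\begin{lem}\label{dim}
The dimension of $H$ is at most the multiplicity of $L_{\tilde\La_\infty}$ in
$L_{\La_1}\otimes\dots\otimes L_{\La_n}$.
\end{lem}

\begin{proof}
The Borel-Weil theorem says that, for dominant integral $\La$, the regular
functions $f$ on $SL(N,\C)$ with $f(bg)=\La(b)^{-1}f(g)$ for all upper triangular
$b$ form the module $L_\La^*$ under right translations. An element of $H$ is
homogeneous in each $g_s$, so it is determined by its restriction to
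$SL(N,\C)^n$. By \eqref{wt}, \eqref{tilde} and \eqref{H}, the restriction lies in
the space of lowest weight vectors of weight $-\tilde\La_\infty$ in
$L_{\La_1}^*\otimes\dots\otimes L_{\La_n}^*$. The dimension of that space is the
stated multiplicity.
\end{proof}

It remains to find $|X|$ linearly independent elements of $H$.

\subsection{The determinant of a space of polynomials}
Put
\begin{align*}
A_j&=\operatorname{span}\{x^p:\ 0\leq p<\tilde d_j,\ p\notin D\},
& A&=\textstyle\bigoplus_jA_j,\\
Q_{s,i}&=\operatorname{span}\{(x-z_s)^p:\ 0\leq p<e_{s,i},\ p\notin E_s\},
& Q&=\textstyle\bigoplus_{s,i}Q_{s,i}.
\end{align*}
Then $\dim A_j=\la_j$ and $\dim Q_{s,i}=\mu_{s,i}$. So both $A$ and $Q$ have
dimension $m$, and we fix a basis in each. We write an element of $A$ as a
column of $N$ polynomials.

Let $V\in X$. Since its exponents at $z_s$ form the set $E_s$, we have
\[
\C[x]=Q_{s,i}\oplus K^V_{s,i},\qquad\text{where}\quad
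K^V_{s,i}=V+(x-z_s)^{e_{s,i}}\C[x].
\]
Define a linear map $M_V(\bs g):A\to Q$ as follows. For $\xi\in A$, the
$(s,i)$-component of $M_V(\bs g)\xi$ is the $i$-th entry of the column $g_s\xi$,
projected to $Q_{s,i}$ along $K^V_{s,i}$. Set
\[
\theta_V(\bs g)=\det M_V(\bs g).
\]

\begin{lem}\label{inH}
We have $\theta_V\in H$.
\end{lem}

\begin{proof}
The map $M_V(\bs g)$ is linear in $\bs g$, so $\theta_V$ is a polynomial. Since
$A_1\subset\dots\subset A_N$, a lower triangular matrix $c$ acts on $A$. Since
$K^V_{s,1}\supset\dots\supset K^V_{s,N}$, an upper triangular matrix $b_s$ acts on
$\bigoplus_i\C[x]/K^V_{s,i}\cong\bigoplus_iQ_{s,i}$. These actions are block
triangular, with determinants $\prod_jc_{jj}^{\la_j}$ and
$\prod_i(b_s)_{ii}^{\mu_{s,i}}$. Replacing each $g_s$ by $b_sg_sc$ composes
$M_V(\bs g)$ with them.
\end{proof}

\subsection{Proof of part 4}
By Cramer's rule we mean the following fact. If $Mv=F$, where $M$ is a square
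matrix over a commutative ring, then the entries of $(\det M)\,v$ lie in the
ideal $(F)$ generated by the entries of $F$.

\begin{theorem}\label{indep}
The functions $\theta_V$, $V\in X$, are linearly independent.
\end{theorem}

\begin{proof}
Every $V\in X$ has a unique basis with $j$-th element in $x^{\tilde d_j}+A_j$.
Write it as a column $u^V$. Note that $u^V-u^{V'}\in A$ for $V,V'\in X$.

Fix $V$. For $\xi\in A$, form the matrix whose $(j,k)$ entry is the coefficient
of $(x-z_s)^{e_{s,k}}$ in the Taylor expansion at $z_s$ of the $j$-th entry of
$u^V+\xi$. It is invertible at $\xi=0$, because $V$ has exponents $E_s$. Let
$g_s(\xi)$ be its inverse, for $\xi$ near $0$. Then the $i$-th entry of
$g_s(\xi)(u^V+\xi)$ has coefficient $\delta_{ik}$ at $(x-z_s)^{e_{s,k}}$. So this
entry has the form
\begin{equation}\label{F}
F_{s,i}(\xi)+(x-z_s)^{e_{s,i}}+\text{higher powers of }x-z_s,
\qquad F_{s,i}(\xi)\in Q_{s,i}.
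\end{equation}
We get a map $F=(F_{s,i})$ from a neighborhood of $0\in A$ to $Q$. If $F(\xi)=0$,
then by \eqref{F} the entries of $u^V+\xi$ span some $V'\in X$, and
$\xi=u^{V'}-u^V$. By Lemma \ref{finite}, $F$ has no zeros in a punctured
neighborhood of $0$.

Now take any $V'\in X$. The projection along $K^{V'}_{s,i}$ sends \eqref{F} to
$F_{s,i}(\xi)$. It kills the entries of $g_s(\xi)u^{V'}$, since they lie in $V'$.
Therefore
\begin{equation}\label{key}
M_{V'}(\bs g(\xi))\ (u^V-u^{V'}+\xi)\ =\ F(\xi).
\end{equation}
We read this identity in the ring of germs of holomorphic functions at
$0\in A$. If $V'\neq V$, some coordinate of $u^V-u^{V'}+\xi$ is invertible, and
Cramer's rule gives $\theta_{V'}(\bs g(\xi))\in(F)$. If $V'=V$, the identity reads
$M_V(\bs g(\xi))\,\xi=F(\xi)$, and Lemma \ref{socle} gives
$\theta_V(\bs g(\xi))\notin(F)$. Hence $\theta_V$ is not a linear combination of
the other $\theta_{V'}$.
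\end{proof}

By Lemma \ref{inH} and Theorem \ref{indep}, $|X|\leq\dim H$. Together with Lemma
\ref{dim}, this proves part 4 and completes the proof of Theorem \ref{main}.

\section{Appendix: a lemma on determinants}

The following statement is classical. It is part of Wiebe's lemma \cite{W}, and
it underlies the theory of Bezoutians \cite{SS}, on which our use of \eqref{key}
is modeled. We include a proof to show that it too needs only Cramer's rule and
the Nullstellensatz.

\begin{lem}\label{socle}
Let $\xi$ be the column of coordinates $\xi_1,\dots,\xi_m$ on $\C^m$, and let $M$
be an $m\times m$ matrix of germs of holomorphic functions at $0$. If $F=M\xi$
has no zeros in a punctured neighborhood of $0$, then $\det M\notin(F)$.
\end{lem}

\begin{proof}
For $m=0$ we have $\det M=1$ and $(F)=0$. Let $m>0$. By the Nullstellensatz, there
are $k\geq1$ and a matrix $R$ of germs such that $RF$ is the column $\zeta$ with
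entries $\xi_1^k,\dots,\xi_m^k$. Both $RM$ and
$\Delta=\operatorname{diag}(\xi_1^{k-1},\dots,\xi_m^{k-1})$ send $\xi$ to $\zeta$.

Replace the rows of $RM$ by those of $\Delta$, one at a time. When the $i$-th row
is replaced, the determinant changes by $\det S$, where $S\xi$ is $\zeta$ with its
$i$-th entry replaced by $0$. By Cramer's rule, $\xi_i\det S$ lies in the ideal
generated by the $\xi_j^k$, $j\neq i$. Inspecting Taylor monomials, we see that
$\det S$ lies in this ideal too. Hence
\[
\det R\,\det M\ \equiv\ (\xi_1\cdots\xi_m)^{k-1}\ \not\equiv\ 0
\quad\text{modulo }(\zeta).
\]
Cramer's rule applied to $RF=\zeta$ gives $\det R\cdot(F)\subset(\zeta)$. So
$\det M\notin(F)$.
\end{proof}

\end{document}
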